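# Frame surgery: the sharp overlap, the minimal decay, and property A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romero proved that pieces of polynomially localized frames on $\mathbb R^d$ can be glued into a new frame if they overlap enough. We determine, up to constants, how much overlap is needed. We show that a radially decreasing envelope permits surgery if and only if it is summable. We then prove surgery on metric spaces under a quasi-locality hypothesis, with no pointwise decay, and show that it holds on a space of bounded geometry if and only if the space has Yu's property A. The Euclidean overlap bound extends to all connected Lie groups, and hence to wavelet frames.

## 1. Introduction

Let $\Phi^i=(\varphi^i_k)_{k\in\Lambda_i}$, $i\in I$, be frames for a space $V$, with each atom $\varphi^i_k$ concentrated near its node $k$. As in [R1], atoms need not belong to $V$, and nodes may be repeated. Given a cover $(E_i)_{i\in I}$ of the underlying space, the *quilt with overlap $r$* is
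$$\mathcal Q_r=\{\varphi^i_k:\ i\in I,\ k\in\Lambda_i,\ \operatorname{dist}(k,E_i)\le r\}.$$
The cover is *uniformly locally finite* if, for each $R$, the number of sets $E_i$ meeting a ball of radius $R$ is bounded.

### 1.1. Previous results

The most general surgery theorem I know of is Romero's [R1, Theorems 3, 4 and 6]. Its hypotheses are:

- $V\subset L^2(\mathbb R^d)$ is a spline-type space;
- all atoms are bounded by $C(1+|x-k|)^{-s-\alpha}$, with $s>d$ and $\alpha\ge0$;
- the frames have common bounds and uniformly relatively separated nodes;
- the cover is uniformly locally finite.

The conclusion is that, for all sufficiently large $r$, $\mathcal Q_r$ is a Banach frame for the spaces $V^p_v$ with $(1+|x|)^\alpha$-moderate weights $v$. The proof gives an error $Kr^{-(s-d)}$, where $K$ involves the decay constants of the dual frames.

Dörfler [D] proved a general upper bound for quilted Gabor systems, and lower bounds in two special configurations. Romero [R2] treated covers of general groups, but for a single transform rather than different frames.

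There are also local criteria for the stability of a single matrix, based on Sjöstrand's commutator method [Sj]. See Sun [Su] for summable envelopes and Cheng, Jiang and Sun [CJS] for polynomial decay. Sun showed that the order $1/r$ in his criterion is optimal for band matrices. The three rates in (13) below occur as upper bounds in [FSS]. Špakula and Willett [SW] localize lower norms of band operators on spaces with property A.

Our positive results build on these methods. To my knowledge the following are new: the sharp overlap for every radially decreasing envelope, the necessity of summability, surgery for quasi-local frames and on Lie groups, and the characterization by property A.

### 1.2. Results on $\mathbb R^d$

We use the maximum norm, and $[x]\in\mathbb Z^d$ is the coordinatewise integer part of $x$. Let $\Theta:\mathbb Z^d\to[0,\infty)$ be even. A *$(\Theta,N,A)$-system* consists of a nonzero closed subspace $V\subset L^2(\mathbb R^d)$ and families $\Phi^i$ such that:

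- the orthogonal projection $P$ onto $V$ has a kernel with $|P(x,y)|\le\Theta([x]-[y])$;
- $|\varphi^i_k(y)|\le\Theta([k]-[y])$, and each $\Lambda_i$ has at most $N$ nodes in each cube $n+[0,1)^d$;
- $\sum_k|\langle f,\varphi^i_k\rangle|^2\ge A\|f\|_2^2$ for all $f\in V$ and all $i$.

The overlap is governed by
$$\delta(r)=\sum_{n\in\mathbb Z^d}\Theta(n)\min(1,|n|/r),$$
which tends to $0$ whenever $\Theta\in\ell^1$.

**Theorem A.** *There is $c_d>0$ with the following property. Take a $(\Theta,N,A)$-system with $\Theta\in\ell^1$, any cover of $\mathbb R^d$, and $r\ge2$ such that*
$$\delta(r)\le \frac{c_d\sqrt A}{N\|\Theta\|_1}.\tag{1}$$

1. *$\mathcal Q_r$ satisfies the lower frame inequality on $V$ with constant $A/4$.*
2. *Suppose the cover is uniformly locally finite. Let $w$ be a continuous, even, submultiplicative weight with $\lim_n w(nx)^{1/n}=1$ for all $x$, and suppose $\Theta\in\ell^1_w$. Then, for all $1\le p\le\infty$ and all $w$-moderate $v$, the analysis map of $\mathcal Q_r$ is bounded and left-invertible from $V^p_v=P(L^p_v)$ to $\ell^p_v$. A left inverse is given by dual atoms with an envelope in $\ell^1_w$ that depends only on $\Theta,N,A$.*

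Romero's theorem is the case $\Theta(n)=C(1+|n|)^{-s-\alpha}$, $w(x)=(1+|x|)^\alpha$. Indeed, in his setting $P(x,y)=\sum_k f_k(x)\overline{g_k(y)}$, where the generators $f_k$ and their canonical duals $g_k$ have this decay.

Theorem A also allows $w\equiv1$. Through the short-time Fourier transform, it therefore applies to Gabor frames with any finite set of windows in $M^1$ (use [G, Proposition 12.1.11]).

Both the summability of $\Theta$ and condition (1) are sharp.

**Theorem B.** *Let $\Theta(n)=\vartheta(|n|)$, where $\vartheta$ is nonincreasing, $\vartheta(0)=1$ and $\vartheta(1)>0$.*

1. *If $\Theta\in\ell^1$, there is $c>0$ such that for every $r\ge1$ there are a $(\Theta,2,c\,\delta(r)^2)$-system of two frames and a cover by two sets for which $\mathcal Q_r$ is not a frame.*
2. *If $\Theta\notin\ell^1$, there are a $(\Theta,2,2^{-2d-13})$-system of two frames, with upper bound $5$, and a cover by two sets for which $\mathcal Q_r$ is incomplete for every $r$.*

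**Corollary C.** *Let $\Theta(n)=(1+|n|)^{-s}$. Let $r_s(A)$ be the infimum of those $r$ for which $\mathcal Q_r$ is a frame for all $(\Theta,2,A)$-systems and all uniformly locally finite covers. For small $A$ we have $r_s(A)=\infty$ if $0\le s\le d$, and*
$$r_s(A)\asymp\begin{cases}A^{-1/(2(s-d))},&d<s<d+1,\\ A^{-1/2}\log(1/A),&s=d+1,\\ A^{-1/2},&s>d+1.\end{cases}$$

The estimate through dual frames cannot give these orders. The translates of the sequence $(1,-(1-\tau))$, placed along a coordinate axis, form a Riesz basis of $\ell^2(\mathbb Z^d)$ with $A=\tau^2$. The dual basis has entries $(1-\tau)^j$, so its decay constant of order $s$ is comparable to $\tau^{-s}$. The bound $Kr^{-(s-d)}<1$ then requires $r\gtrsim A^{-s/(2(s-d))}$, which is a larger power for every $s>d$.

### 1.3. Results on metric spaces

A *space* is a countable metric space $(X,\rho)$ in which distinct points are at distance at least $1$ and $\sup_x\#B(x,R)<\infty$ for every $R$.

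It has *property A* [Y, HR] if, for all $R,\tau>0$, there are $S<\infty$ and probability measures $\xi_x$ supported in $B(x,S)$ such that $\|\xi_x-\xi_y\|_1\le\tau$ whenever $\rho(x,y)\le R$.

It has *finite asymptotic Assouad–Nagata dimension* if there are $n$ and $C$ such that, for every $t\ge1$, $X$ is covered by $n$ families, each consisting of sets of diameter at most $Ct$ at mutual distance at least $t$.

Fix $1\le p<\infty$. Let $\mathcal E$ be the $\ell^p$-sum of Banach spaces $(\mathcal E_x)_{x\in X}$, and let $P$ be a bounded projection of $\mathcal E$ onto $V\ne\{0\}$. The atoms $\varphi^i_k$ are now functionals on $\mathcal E$. Each node $k$ has a position $[k]\in X$, from which its distances are measured. Put
$$C_if=(\langle f,\varphi^i_k\rangle)_{k\in\Lambda_i},\qquad Mf(x)=\sup_i\Big(\sum_{k\in\Lambda_i,\,[k]=x}|\langle f,\varphi^i_k\rangle|^p\Big)^{1/p}.$$

We assume *joint quasi-locality*: there is a nonincreasing $\varepsilon:[0,\infty)\to[0,\infty)$ tending to $0$ such that, for $f\in\mathcal E$ and $F\subset X$,
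$$\|1_FMf\|_p,\ \|1_FPf\|\le\varepsilon(t)\|f\|\qquad\text{if }\rho(F,\operatorname{supp}f)\ge t.\tag{2}$$
No rate of decay is required. We also assume that, for some $0<a\le b$,
$$a\|f\|\le\|C_if\|_p\le b\|f\|\qquad(f\in V,\ i\in I).\tag{3}$$

**Theorem D.** *Assume (2) and (3), and let $X$ have property A. There is a function $\eta(r)\to0$, depending only on $X$ and $\varepsilon$, with the following property. For every cover of $X$ and every $r\ge1$ there are functions $\mu_i:X\to[0,1]$, with $\sum_i\mu_i=1$ and $\mu_i(x)=0$ for $\rho(x,E_i)>r$, such that*
$$(a-\eta(r))\|f\|\le\Big(\sum_{i}\sum_{k\in\Lambda_i}\mu_i([k])\,|\langle f,\varphi^i_k\rangle|^p\Big)^{1/p}\le(b+\eta(r))\|f\|\qquad(f\in V).\tag{4}$$
*If $X$ has finite asymptotic Assouad–Nagata dimension, this holds with*
$$\eta(r)=C_X\,\varepsilon(0)\,\frac1r\int_0^r\varepsilon(t)\,dt.\tag{5}$$

Thus the weighted quilt asymptotically keeps both frame bounds, for an arbitrary cover. Since $\mu_i\le1$, the lower bound in (4) also holds for the unweighted quilt $\mathcal Q_r$. If each ball of radius $r$ meets at most $n_r$ sets $E_i$, then (2) with $t=0$ gives $\mathcal Q_r$ the upper bound $n_r^{1/p}\varepsilon(0)$.

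Property A is necessary, even for atoms with uniformly bounded supports.

**Theorem E.** *Let $X$ be a space without property A. There are frames $\Phi^x$, $x\in X$, for $\ell^2(X)$ that have common bounds and satisfy (2) with a compactly supported $\varepsilon$, such that for the uniformly locally finite cover $E_x=\{x\}$ the quilt $\mathcal Q_r$ is incomplete for every $r$.*

Section 7 applies Theorem D to Lie groups.

## 2. A commutator estimate

Call $X$ *$(q,D)$-sparse*, where $0<q\le1$ and $D$ is a function, if for each $L>0$ there is a random family $\mathcal U$ of nonempty subsets of $X$ such that:

- every $U\in\mathcal U$ has diameter at most $D(L)$;
- distinct members of $\mathcal U$ are at distance at least $2L$;
- $\pi(x):=\mathbb P(x\in\Omega)\ge q$ for all $x$, where $\Omega=\bigcup\mathcal U$.

The sets $U^+=\{x:\rho(x,U)<L\}$, $U\in\mathcal U$, are then pairwise disjoint.

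**Lemma 1.** *A space with property A is $(1/2,D)$-sparse for some $D$. A space of finite asymptotic Assouad–Nagata dimension is $(q,D)$-sparse with $D(L)=\gamma L$, for some $q$ and $\gamma$.*

*Proof.* For the second statement, use the singletons if $L\le1/2$. Otherwise choose uniformly one of the $n$ families at scale $t=2L$.

For the first statement we use correlated sampling, as in [KT]. Take the measures $\xi_x$ for $R=2L$ and $\tau=(2\sup_x\#B(x,2L))^{-1}$. Take a Poisson process of unit intensity on $X\times[0,1]\times[0,\infty)$. Among its points $(z,u,t)$ with $u<\xi_x(z)$, select the one with least $t$, and call its first coordinate $z(x)$.

The first point under the graph of $\max(\xi_x,\xi_y)$ is uniformly distributed under that graph. If it lies under both graphs, then $z(x)=z(y)$. Hence $\mathbb P(z(x)\ne z(y))\le\|\xi_x-\xi_y\|_1$.

Let $\mathcal U$ consist of the nonempty sets $\{x: z(y)=z\text{ for all }y\in B(x,2L)\}$, $z\in X$. They have diameter at most $2S$ and are $2L$-separated. A union bound gives $\pi\ge1/2$. ∎

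Let $\mathcal E,\mathcal F$ be $\ell^p$-sums of Banach spaces over $X$. Call $T:\mathcal E\to\mathcal F$ *$\varepsilon$-local* if $\|1_FT1_{F'}\|\le\varepsilon(t)$ whenever $\rho(F,F')\ge t$. Say that $T$ has *propagation at most $R$* if $Tf$ is always supported within distance $R$ of $\operatorname{supp}f$.

A *partition* is a countable family $\theta=(\theta_z)$ of nonzero functions $X\to[0,1]$ with $\sum_z\theta_z^p=1$. Put
$$\|T\|_\theta=\sup_{\|f\|\le1}\Big(\sum_z\|[T,\theta_z]f\|^p\Big)^{1/p}.$$
Since $\sum_z\|\theta_zf\|^p=\|f\|^p$, this is a seminorm with $\|T\|_\theta\le2\|T\|$.

**Proposition 2.** *Let $X$ be $(q,D)$-sparse. There is a function $\omega(r)\to0$, depending only on $q,D,\varepsilon$, with the following property. For each $r\ge1$ there is a partition $\theta$, with supports of diameter at most $r$, such that $\|T\|_\theta\le\omega(r)$ for all $\varepsilon$-local $T$. If $D(L)=\gamma L$, one can take $\omega(r)=C_{q,\gamma}\,r^{-1}\int_0^r\varepsilon$.*

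Step 1 of the proof is a quantitative form of the approximation theorem of Špakula and Zhang [SZ]; see also [O]. Its averaging over subsets goes back to [ST].

*Proof.* By density it suffices to consider finitely supported vectors. Every random vector below then takes finitely many values.

*Step 1. For each $L$ there is an operator $T_L$ of propagation at most $D(L)+L$ with*
$$\|T-T_L\|\le4\varepsilon(L)/q.\tag{6}$$

Fix $g$ and a realization of $\mathcal U$ at scale $L$. Let $U_1,\dots,U_m$ be the members meeting $\operatorname{supp}g$. Put $W_j=U_j^+$ for $j\ge1$, $W_0=X\setminus\bigcup_{j\ge1}W_j$, and $U_0=\emptyset$. Then $\rho(W_l,U_j)\ge L$ for $l\ne j$. For a uniformly random subset $J\subset\{0,\dots,m\}$,
$$T1_\Omega g-\sum_j1_{W_j}T1_{U_j}g=\sum_{l\ne j}1_{W_l}T1_{U_j}g=4\,\mathbb E_J\Big[1_{\bigcup_{l\notin J}W_l}\,T\,1_{\bigcup_{j\in J}U_j}\,g\Big].$$
This vector has norm at most $4\varepsilon(L)\|g\|$.

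Take $g=f/\pi$, so that $\mathbb E[1_\Omega g]=f$ and $\|g\|\le\|f\|/q$. Averaging over $\mathcal U$ proves (6) for
$$T_Lf=\mathbb E\sum_{U\in\mathcal U}1_{U^+}T1_U(f/\pi).$$
For $L=1/2$ we use the family of singletons. Then $T_{1/2}$ is diagonal and commutes with all multiplications.

*Step 2. Suppose $x\mapsto(\theta_z(x))_z$ is $\lambda$-Lipschitz into $\ell^p$, and $S$ has propagation at most $R<L$. Then*
$$\|S\|_\theta\le2\lambda\,(D(L)+L)\,\|S\|/q.\tag{7}$$

Take $\mathcal U$ at scale $L$. For $U\in\mathcal U$, choose $u\in U$ and put $\sigma_z=\theta_z-\theta_z(u)$. For $h$ supported in $U^+$,
$$\Big(\sum_z\|\sigma_zh\|^p\Big)^{1/p}\le\lambda(D(L)+L)\|h\|.$$
Both $1_Ug$ and $S1_Ug$ are supported in $U^+$, and $[S,\theta_z]=S\sigma_z-\sigma_zS$. Hence
$$\Big(\sum_z\|[S,\theta_z]1_Ug\|^p\Big)^{1/p}\le2\lambda(D(L)+L)\|S\|\,\|1_Ug\|.$$
For different $U$, the vectors $[S,\theta_z]1_Ug$ have disjoint supports. Summing $p$-th powers gives the same inequality with $\Omega$ in place of $U$. Take $g=f/\pi$ and average to obtain (7).

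*Step 3. For each $L$ there is a partition $\theta^L$ with supports of diameter at most $D(L)+2L$ and Lipschitz constant $\lambda\le4/(qL)$.*

For each of the countably many sets $U$ with $\mathbb P(U\in\mathcal U)>0$, put
$$h_U(x)=\mathbb P(U\in\mathcal U)^{1/p}\,\big(1-\rho(x,U)/L\big)_+.$$
Then $\|h(x)\|_p^p\ge q$. In each realization, at most two of the sets $U^+$ meet $\{x,y\}$. Therefore $\|h(x)-h(y)\|_p^p\le2(\rho(x,y)/L)^p$. Set $\theta^L(x)=h(x)/\|h(x)\|_p$. Then
$$\|\theta^L(x)-\theta^L(y)\|_p\le\frac{2\|h(x)-h(y)\|_p}{\|h(x)\|_p}\le\frac{4\rho(x,y)}{qL}.$$

*Step 4. Conclusion.* By Steps 1–3, for all $\ell$ and $L$,
$$\|T\|_{\theta^L}\le2\|T-T_\ell\|+\|T_\ell\|_{\theta^L}\le8\varepsilon(\ell)/q+C_\ell/L,$$
where $C_\ell$ depends only on $\ell,q,D,\varepsilon(0)$. Choosing first $\ell$ and then $L$ large proves the first assertion. For small $r$, use the indicators of points and the bound $2\varepsilon(0)$.

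Now let $D(L)=\gamma L$, and take $\theta=\theta^L$ with $L=r/(\gamma+2)$. Put $L_j=2^{j-1}$, and choose $J$ with $r/2<L_J\le r$. Write
$$T=T_{L_0}+\sum_{j=0}^{J-1}(T_{L_{j+1}}-T_{L_j})+(T-T_{L_J}).$$
The first term has seminorm $0$. The $j$-th difference has norm at most $8\varepsilon(L_j)/q$ and propagation at most $2(\gamma+1)L_j$, so (7) applies to it at scale $3(\gamma+1)L_j$. The last term is controlled by (6). Thus
$$\|T\|_\theta\le \frac{C_{q,\gamma}}r\sum_{j=0}^{J}L_j\,\varepsilon(L_j)\le\frac{2C_{q,\gamma}}r\int_0^r\varepsilon(t)\,dt,$$
because $L_j\varepsilon(L_j)\le2\int_{L_j/2}^{L_j}\varepsilon$. ∎

## 3. Proof of Theorem D

We apply Proposition 2 to all the frames at once. This lets us choose a different frame for each cutoff function.

Let $\mathcal F_x$ be the $\ell^\infty$-sum over $i$ of the spaces $\ell^p(\{k\in\Lambda_i:[k]=x\})$, and let $T:\mathcal E\to\mathcal F$ record all the coefficients. Then $\|(Tf)(x)\|=Mf(x)$, so $T$ and $P$ are $\varepsilon$-local by (2). Take $\theta$ from Lemma 1 and Proposition 2.

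Each $C_i$ is $T$ followed by a contractive coordinate projection that commutes with multiplications. Hence
$$\|[C_i,\theta_z]f\|_p\le\|[T,\theta_z]f\|\qquad\text{for all }i,z.$$
Put $\beta=\varepsilon(0)$. Then $\beta\ge\|P\|\ge1$ and $\|C_i\|\le\beta$, so we may assume $a\le b\le\beta$.

Let $f\in V$ and $f_z=P\theta_zf\in V$. We have
$$f_z=\theta_zf+[P,\theta_z]f,\qquad C_if_z=\theta_zC_if+[C_i,\theta_z]f+C_i[P,\theta_z]f.$$
Applying (3) to $f_z$ gives, for every $i$,
$$a\|\theta_zf\|-\epsilon_z\le\|\theta_zC_if\|_p\le b\|\theta_zf\|+\epsilon_z,\tag{8}$$
where $\epsilon_z=2\beta\|[P,\theta_z]f\|+\|[T,\theta_z]f\|$. This error does not depend on $i$, and $\|(\epsilon_z)\|_p\le3\beta\omega(r)\|f\|$.

For each $z$, choose $i(z)$ such that $E_{i(z)}$ meets $\operatorname{supp}\theta_z$. Define
$$\mu_i=\sum_{z:\,i(z)=i}\theta_z^p.$$
These functions sum to $1$, and $\mu_i$ vanishes at distance greater than $r$ from $E_i$. Moreover,
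$$\sum_z\|\theta_zC_{i(z)}f\|_p^p=\sum_i\sum_{k\in\Lambda_i}\mu_i([k])\,|\langle f,\varphi^i_k\rangle|^p.$$
Use (8) with $i=i(z)$, and apply Minkowski's inequality in $z$. This proves (4) and (5) with $\eta=3\beta\omega$. ∎

**Remark.** For Parseval frames, quasi-locality is necessary for such lossless surgery. Let $\Phi$ be a Parseval frame for $\ell^2(X)$. Suppose all quilts of $\Phi$ and the standard basis with overlap $r$ have lower frame bound $1-\tau(r)$, where $\tau(r)\to0$.

Given $f$, assign the closed $r$-neighbourhood of $\operatorname{supp}f$ to $\Phi$, and its complement to the standard basis. The surviving basis vectors are orthogonal to $f$, and the surviving atoms of $\Phi$ have positions within $2r$ of $\operatorname{supp}f$. So the $\Phi$-coefficients of $f$ at distance greater than $2r$ have energy at most $\tau(r)\|f\|^2$. This is (2).

## 4. Proof of Theorem A

**Part 1.** Take $X=\mathbb Z^d$, $p=2$ and $\mathcal E_n=L^2(n+[0,1)^d)$. The space $\mathbb Z^d$ has finite asymptotic Assouad–Nagata dimension: tile it by cubes of side $\lceil t\rceil$ and sort them into $2^d$ families by parity.

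Put $F(n)=\|f\|_{\mathcal E_n}$. Then $Mf\le\sqrt N\,\Theta*F$ and $|Pf(x)|\le(\Theta*F)([x])$. Young's inequality gives (2) with
$$\varepsilon(t)=\sqrt N\sum_{|n|\ge t}\Theta(n),\qquad\text{so that}\qquad\frac1r\int_0^r\varepsilon=\sqrt N\,\delta(r).$$

Apply Theorem D with $a=\sqrt A$, the cover $(E_i\cap\mathbb Z^d)$ and overlap $r/2$. If $\mu_i([k])\ne0$, then $\operatorname{dist}(k,E_i)\le r/2+1\le r$. Since $\delta(r/2)\le2\delta(r)$, the error in (4) is at most $C_dN\|\Theta\|_1\delta(r)$. With $c_d=1/(2C_d)$, condition (1) makes this at most $\sqrt A/2$.

**Part 2.** We use Baskakov's theorem ([B]; see [KB, Section 5] for operator-valued matrices). For a Hilbert space $\mathcal H$ and $w$ as in the statement, let $\mathcal C_w$ be the algebra of operators on $\ell^2(\mathbb Z^d;\mathcal H)$ with
$$\sum_n w(n)\sup_m\|S_{m,m-n}\|<\infty.$$
The theorem states that if $S\in\mathcal C_w$ is invertible on $\ell^2(\mathbb Z^d;\mathcal H)$, then $S^{-1}\in\mathcal C_w$.

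Identify $L^2(\mathbb R^d)$ with $\ell^2(\mathbb Z^d;L^2([0,1)^d))$, and define
$$S_0f=\sum_{i,k}\mu_i([k])\langle f,\varphi^i_k\rangle\varphi^i_k,\qquad S=PS_0P+I-P.$$
The weights $\mu_i([k])$ of all nodes in a unit cube add up to at most $N$. So the kernel of $S_0$ is bounded by $N(\Theta*\Theta)([x]-[y])$. Thus $S\in\mathcal C_w$, with an envelope depending only on $\Theta$ and $N$. By the proof of Part 1, $S\ge\min(1,A/4)I$.

Let $\sigma(n)$ be the supremum of $\|(S^{-1})_{m,m-n}\|$ over all $m$ and all operators $S$ that arise in this way from the given $\Theta,N,A$. Countably many operators $S$ suffice to realize all these suprema. Their direct sum is invertible and belongs to $\mathcal C_w$, with a larger $\mathcal H$. Baskakov's theorem therefore gives $\sigma\in\ell^1_w$.

Define the dual atoms $\psi^i_k=\mu_i([k])\,PS^{-1}\varphi^i_k$. They vanish unless $\varphi^i_k\in\mathcal Q_r$, and they satisfy
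$$|\psi^i_k(x)|\le\mu_i([k])\,(\Theta*\sigma*\Theta)([x]-[k]).\tag{9}$$
Since $S$ commutes with $P$, we have $P=PS^{-1}S_0P$. That is,
$$Pf=\sum_{i,k}\langle Pf,\varphi^i_k\rangle\psi^i_k\qquad(f\in L^2).$$
Both sides are integral operators whose kernels have envelopes in $\ell^1_w$. Their kernels agree, so the identity holds on every $L^p_v$.

By (9) and the weighted Young inequality, $c\mapsto\sum c^i_k\psi^i_k$ is bounded from $\ell^p_v$ to $V^p_v$. Uniform local finiteness of the cover bounds the number of nodes of $\mathcal Q_r$ in a unit cube, so the analysis map is bounded as well. The last identity says that the first map is a left inverse of the second on $V^p_v$.

Both maps preserve weighted vanishing at infinity, which covers the convention of [R1] for $p=\infty$. ∎

## 5. Proofs of Theorem B and Corollary C

Let $V$ be the space of $L^2$ functions that are constant on the unit cubes. Its projection has kernel $1_{[x]=[y]}\le\Theta([x]-[y])$. We identify $V$ with $\ell^2(\mathbb Z^d)$, whose standard basis is $(e_k)$. Put $u=(1,0,\dots,0)$.

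For an integer $\ell\ge1$, define
$$Y_1^\ell=\{x:x_1\in[0,4\ell)+8\ell\mathbb Z\},\qquad Y_2^\ell=\mathbb R^d\setminus Y_1^\ell,\qquad G_i^\ell=\{k\in\mathbb Z^d:\operatorname{dist}(k,Y^\ell_i)>\ell\}.$$
Any $8\ell$ consecutive lattice points in direction $u$ include $2\ell-1\ge\ell$ points of $G_i^\ell$.

We may assume $\vartheta\to0$. Otherwise we are in Part 2, and we replace $\vartheta(t)$ by $\min(\vartheta(t),(1+t)^{-1})$, which still gives a nonsummable envelope. For $n\ge1$ put $m_n=n^d(\vartheta(n)-\vartheta(n+1))\ge0$. Then
$$\sum_{n\ge\max(1,|x|)}m_nn^{-d}\le\Theta(x),\quad\text{with equality for }x\ne0.\tag{10}$$
In particular, $m=\sum_n m_n$ is finite exactly when $\Theta\in\ell^1$, and
$$\delta(r)\le3^d\sum_{n\ge1}m_n\min(1,n/r).\tag{11}$$

### Part 1

We construct a kernel under the envelope whose symbol vanishes at the origin but grows quickly in the first variable. Let
$$t_n(x)=n^{-d}\prod_{j=1}^d(1-|x_j|/n)_+,\qquad\nabla g(x)=g(x)-g(x-u).$$
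The Fourier series $\hat t_n$ is a product of normalized Fejér kernels, so $0\le\hat t_n\le1$ and $\hat t_n(0)=1$. Both $t_n$ and $n\nabla t_n$ are supported in $\{|x|\le n\}$ and bounded by $n^{-d}$. Define
$$K=\sum_{n\ge1}m_n\,(e_0-t_n+n\nabla t_n).$$
The series converges in $\ell^1$, and $\hat K(0)=0$. By (10), $|K|\le(m+2)\Theta$.

Put $\zeta=1-e^{-i\xi_1}$. For $\zeta\ne0$ we have $\hat K(\xi)=\alpha+\beta\zeta$, where
$$\alpha=\sum_n m_n(1-\hat t_n(\xi))\ge0,\qquad\beta=\sum_n m_n\,n\,\hat t_n(\xi)\ge0.$$
Since $\operatorname{Re}\zeta\ge0$, we have $|\hat K|^2\ge\alpha^2+\beta^2|\zeta|^2$. Therefore
$$\sqrt2\,|\hat K(\xi)|\ge\sum_nm_n\big[(1-\hat t_n)+\hat t_n\,n|\zeta|\big]\ge\sum_nm_n\min(1,n|\zeta|).$$
Now $\min(1,n|\zeta|)\ge\min(1,n/r)\min(1,r|\zeta|)$. With (11), this gives, for all $\xi$,
$$|\hat K(\xi)|\ge2^{-1/2}3^{-d}\,\delta(r)\min(1,r|\zeta|).$$

Let $\ell=\lceil r\rceil\le 2r$. For integers $0\le h<8\ell$ we have $|e^{ih\xi_1}-1|\le16\min(1,r|\zeta|)$. By Plancherel's theorem,
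$$\delta(r)\,\|f(\cdot+hu)-f\|_2\le C_d\|K*f\|_2.\tag{12}$$

Let $G=G_i^\ell$. For each $x$, at least $\ell$ of the points $x+hu$ lie in $G$. Sum the inequality $|f(x)|^2\le2|f(x+hu)|^2+2|f(x+hu)-f(x)|^2$ over these $h$ and over $x$. Using (12), we get
$$\|f\|_2^2\le16\|1_Gf\|_2^2+16C_d^2\,\delta(r)^{-2}\|K*f\|_2^2.$$
Since $\delta(r)\le\|\Theta\|_1$, the two families
$$\Phi^i=\{(m+2)^{-1}K(k-\cdot)\}_{k\in\mathbb Z^d}\ \cup\ \{e_k\}_{k\in G^\ell_i}\qquad(i=1,2)$$
form a $(\Theta,2,c\,\delta(r)^2)$-system, with $c$ independent of $r$.

Take $E_i=Y_i^\ell$. Every atom $e_k$ is discarded from $\mathcal Q_r$. So the sum of the squared coefficients of $f$ in $\mathcal Q_r$ is at most $2\|K*f\|_2^2$. As $\hat K$ is continuous and vanishes at $0$, there is no lower frame bound. ∎

### Part 2

Now $\sum m_n=\infty$. For each $j\ge1$, choose $R_j$ and numbers $0\le\lambda_{j,n}\le m_n$, for $8j\le n\le R_j$, with $\sum_n\lambda_{j,n}=1$. By (10),
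$$\nu_j=\sum_n\lambda_{j,n}(2n+1)^{-d}\,1_{\{|x|\le n\}}$$
is a symmetric probability distribution on $\mathbb Z^d$ with $\nu_j\le\Theta$.

Choose lattice translates $Q_j$ of $\{x\in\mathbb Z^d:|x|\le R_j\}$ whose $(j+1)$-neighbourhoods in $\mathbb R^d$ are disjoint. On $\ell^2(Q_j)$ define
$$\Delta_jf(x)=\sum_{y\in Q_j}\nu_j(x-y)\,(f(x)-f(y)).$$
The entries of $\Delta_j$ are bounded by $\Theta(x-y)$. Also $\|\Delta_j\|\le2$, $\Delta_j1_{Q_j}=0$, and
$$\langle\Delta_jf,f\rangle=\tfrac12\sum_{x,y\in Q_j}\nu_j(x-y)|f(x)-f(y)|^2.$$

Fix $i$ and put $G=G_i^j\cap Q_j$. For $x\in Q_j$ and $8j\le n\le R_j$, the set $\{y\in Q_j:|x-y|\le n\}$ contains a cube with $n+1$ points on each side. At least $1/16$ of that cube lies in $G$. Hence $\sum_{y\in G}\nu_j(x-y)\ge2^{-d-4}$, and
$$2^{-d-4}\|f\|^2\le\sum_{x\in Q_j}\sum_{y\in G}\nu_j(x-y)|f(x)|^2\le2\|1_Gf\|^2+4\langle\Delta_jf,f\rangle.$$
It follows that $2^{-d-4}\|f\|\le2\|1_Gf\|+4\|\Delta_jf\|$. By Cauchy–Schwarz,
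$$2^{-2d-13}\|f\|^2\le\|1_Gf\|^2+\|\Delta_jf\|^2\le5\|f\|^2.$$

Let $\Phi^i$ consist of the rows of all the $\Delta_j$, the vectors $e_k$ with $k\in G^j_i\cap Q_j$ for some $j$, and the vectors $e_k$ with $k\notin\bigcup_jQ_j$. These two families form a system with the stated bounds.

Let $E_i$ agree with $Y_i^j$ on the $(j+1)$-neighbourhood of $Q_j$, and put the rest of $\mathbb R^d$ into $E_1$. Then $\operatorname{dist}(k,E_i)>j$ for $k\in G_i^j\cap Q_j$. So for $j\ge r$, the only atoms of $\mathcal Q_r$ whose supports meet $Q_j$ are rows of $\Delta_j$. Thus $1_{Q_j}$ is orthogonal to $\mathcal Q_r$. ∎

### Proof of Corollary C

The case $s\le d$ is Theorem B(2). For $s>d$ and $r\ge2$,
$$\delta(r)\asymp\sum_{n\ge1}n^{d-1-s}\min(1,n/r)\asymp\begin{cases}r^{-(s-d)},&s<d+1,\\ r^{-1}\log r,&s=d+1,\\ r^{-1},&s>d+1.\end{cases}\tag{13}$$
Theorem A gives $r_s(A)\le r$ when $\delta(r)\le c_1\sqrt A$. Since quilts increase with $r$, Theorem B(1) gives $r_s(A)\ge r$ when $\delta(r)\ge c_2\sqrt A$. Solving for $r$ with (13) proves the corollary. ∎

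## 6. Proof of Theorem E

Sako [Sa] proved that property A is equivalent to operator norm localization; we use the formulation in [SZ, Definition 6.1 and Proposition 6.3]. Since $X$ fails property A, there are $c\in(0,1)$ and $R>0$ with the following property. For every $S$ there is an operator $T$ on $\ell^2(X)$, of norm $1$ and propagation at most $R$, such that
$$\|Tg\|\le c\|g\|\qquad\text{whenever }\operatorname{diam}\operatorname{supp}g\le S.\tag{14}$$

Fix $c'\in(c,1)$ and put $\kappa=c/c'$. We first move these operators to disjoint finite sets, following Roe and Willett [RW].

**Claim.** *For each finite $F\subset X$ and each $n$, there are a finite set $B$ disjoint from $F$ and a positive operator $H$ on $\ell^2(B)$, of norm $1$ and propagation at most $2R$, such that $\|Hg\|\le\kappa\|g\|$ whenever $\operatorname{diam}\operatorname{supp}g\le2n$.*

*Proof of the claim.* Let $F\subset B(o,t)$, and choose an integer $m$ with $1-2m^{-1/2}>c'$. Take $T$ as in (14) for $S=\max(2n,\,2t+6Rm)$. Take a unit vector $f$ with $\|Tf\|>1-m^{-1/2}$.

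On one of the shells $\{t+3Rj<\rho(\cdot,o)\le t+3R(j+1)\}$, $0\le j<m$, the norm of $f$ is at most $m^{-1/2}$. Let $f_0$ and $f_1$ be the parts of $f$ on the inner and outer sides of that shell. The vectors $Tf_0$ and $Tf_1$ have disjoint supports, so $\|Tf_0\|^2+\|Tf_1\|^2>c'^2$. By (14), $\|Tf_0\|\le c\|f_0\|$. Hence $\|Tf_1\|>c'\|f_1\|$.

Truncating $f_1$, we find a finite set $B$, disjoint from $F$, with $\|T1_B\|>c'$. The operator $H=1_BT^*T1_B/\|T1_B\|^2$ has the required properties. ∎

By induction, we obtain disjoint finite sets $B_n$ and operators $H_n$ as in the claim, for $n\ge1$. Put $\Delta=I-\bigoplus_nH_n$, so that $0\le\Delta\le I$. Define
$$\Phi^x=\{\Delta e_y\}_{y\in X}\ \cup\ \bigcup_{n}\{e_y:\ y\in B_n,\ \rho(x,y)>n\},$$
where $\Delta e_y$ and $e_y$ have position $y$. Then $Mf(y)^2\le|\Delta f(y)|^2+|f(y)|^2$. So (2) holds with $P=I$ and $\varepsilon=\sqrt2\cdot1_{[0,2R]}$, and every $\Phi^x$ has upper frame bound $2$.

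The lower bound can be checked on each block, since $\Delta$ is the identity outside $\bigcup B_n$. Write $f\in\ell^2(B_n)$ as $g+h$, where $g=1_{B(x,n)}f$. By the claim,
$$(1-\kappa)\|g\|\le\|\Delta g\|\le\|\Delta f\|+\|h\|.$$
Thus $(1-\kappa)\|f\|\le\|\Delta f\|+2\|h\|$. The sum of the squared $\Phi^x$-coefficients of $f$ is therefore
$$\|\Delta f\|^2+\|h\|^2\ge\tfrac15(1-\kappa)^2\|f\|^2.$$

Finally, fix $r$ and take $n\ge r$. Since $H_n$ is a positive matrix of norm $1$, there is a nonzero $f\in\ell^2(B_n)$ with $\Delta f=0$. This $f$ is orthogonal to every $\Delta e_y$. An atom $e_y\in\Phi^x$ with $y\in B_n$ has $\rho(x,y)>n\ge r$, so it is discarded from the quilt. Hence $f$ is orthogonal to $\mathcal Q_r$. ∎

## 7. Lie groups and wavelets

Let $G$ be a connected Lie group with a left Haar measure and a left-invariant Riemannian distance. Write $|g|$ for the distance from $g$ to the identity. Let $\Theta\ge0$ satisfy $\Theta(g^{-1})=\Theta(g)$ and
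$$\Theta^\sharp(g):=\sup_{|u|,|u'|<2}\Theta(ugu')\in L^1(G).$$

**Corollary F.** *Let $1\le p<\infty$, and let $V\subset L^p(G)$ be the range of a nonzero projection with kernel $|P(x,y)|\le\Theta(x^{-1}y)$. Suppose that $|\varphi^i_k(y)|\le\Theta(k^{-1}y)$, that each $\Lambda_i$ has at most $N$ nodes in any unit ball, and that (3) holds. Then, for every cover of $G$ and every $r\ge2$, inequality (4) holds with weights supported on $\mathcal Q_r$ and*
$$\eta(r)=C\int_G\Theta^\sharp(g)\min\Big(1,\frac{1+|g|}r\Big)\,dg,$$
*where $C$ depends only on $G,\Theta,N$. In particular, if $\int|g|\,\Theta^\sharp(g)\,dg<\infty$, an overlap of order $1/a$ suffices.*

*Proof.* Let $X\subset G$ be a maximal $1$-separated set. By volume comparison it is a space in our sense. Higes and Peng [HP] proved that $G$, and hence $X$, has finite asymptotic Assouad–Nagata dimension.

Partition $G$ into Borel cells $Q_x$ lying between the open balls of radii $1/2$ and $1$ about $x\in X$. Put $\mathcal E_x=L^p(Q_x)$, and put $[k]=x$ for $k\in Q_x$.

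The matrix $K(x,y)=\sup\{\Theta(k^{-1}h):k\in Q_x,\ h\in Q_y\}$ is symmetric. It satisfies $K(x,y)\le\Theta^\sharp(x^{-1}g)$ for every $g\in Q_y$. Averaging over $Q_y$ and summing gives
$$\sum_{y:\,\rho(x,y)\ge t}K(x,y)\le C\int_{|g|\ge t-1}\Theta^\sharp(g)\,dg.$$
By Schur's test, (2) holds with $\varepsilon(t)$ a constant multiple of the right side. Apply Theorem D to the cover $(E_i\cap X)$ with overlap $r/2$. ∎

For example, take $G=\mathbb R^d\rtimes(0,\infty)$. Consider wavelet frames for $L^2(\mathbb R^d)$ with a common lower bound $A$ and uniformly relatively separated nodes. Suppose their generators lie in a bounded set of Schwartz functions with all moments vanishing.

The continuous wavelet transform with a normalized radial wavelet of the same class is an isometry into $L^2(G)$. By the standard decay estimates, the transforms of the generators decay faster than every exponential in $|g|$, uniformly. Corollary F therefore shows that these wavelet frames can be glued along any uniformly locally finite cover of the time-scale half-space, with hyperbolic overlap $O(A^{-1/2})$.
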